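\documentclass[11pt,a4paper]{scrartcl}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cQ}{\mathcal{Q}}
\DeclareMathOperator{\ini}{in}

\begin{document}
\title{Initial terms and localization in quiver moduli spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give short proofs of Weist's localization theorem for quiver moduli spaces and of his formula for the Euler characteristic of the Kronecker moduli spaces with dimension vector $(d,d+1)$. Both proofs order the covering group and pass to initial terms. The second needs no localization at all: one linear system over the Malcev--Neumann series of a free group cuts the moduli space into pieces of Euler characteristic one, indexed by trees.
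\end{abstract}

\section{Introduction}
\noindent Rescaling the arrows of a quiver $Q$ defines an action of a torus $T$ on each moduli space $M^s_d(Q)$ of stable representations. The localization theorem of Weist \cite[Theorems 3.8 and 3.13, Corollary 3.14]{wei} describes the fixed points in terms of the universal abelian covering quiver $\hat Q$. It also describes the points that survive $n\gg0$ successive localizations in terms of the universal covering quiver $\tilde Q$:
\[
M^s_d(Q)^T\cong\bigsqcup_{\hat d}M^s_{\hat d}(\hat Q),\qquad
M^s_d(Q)^{T,n}\cong\bigsqcup_{\tilde d}M^s_{\tilde d}(\tilde Q).\tag{A}
\]
Its principal application \cite[Theorem 6.6]{wei} concerns the Kronecker quiver with $m$ arrows:
\[
\chi(M^m_{d,d+1})=\frac{m}{(d+1)((m-1)d+m)}\binom{(m-1)^2d+m(m-1)}{d}.\tag{B}
\]
This gives the value at slope one of the growth rate in Douglas' conjecture, a proof of which appears in the recent preprint \cite{oka}. We regard (A) and (B) together as the main theorem of \cite{wei}. We prove both in full, and independently of each other.

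The proof of (A) in \cite{wei} builds on \cite{rei05}. It attaches a homomorphism of algebraic groups to a fixed point and lifts it, compares stabilities using the maximal destabilizing subrepresentation and Borel's fixed point theorem, and follows paths through recursively defined coordinates on a tower of coverings. Brecan and Franzen \cite{brf} extend the first isomorphism to more general quotients, using theorems of Kempf and Luna. Here we use the eigenspaces of a single operator, initial terms, and a count of vertices. The count also shows that $n=\sum_qd_q$ steps are enough.

Weist deduces (B) from (A), a reflection functor and an inductive classification of stable representations on trees. Astruc, Chapoton, Martinez and Reineke \cite{acmr} avoid localization. They use instead motivic generating series, framed moduli spaces and their behaviour under reflection functors, and they solve a $q$-difference equation. An approach through a degeneration formula and residues is taken in \cite{cs}, and related bijections are the subject of \cite{blm}. Our proof uses no torus action, reflection functor or wall-crossing identity. It starts from the fact that $d$ homogeneous linear equations in $d+1$ unknowns over a skew field have a non-zero solution. The one tool it adds is the textbook construction of that skew field.

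The second section collects the standard facts we need, and the third proves (A). The fourth decomposes $M^m_{d,d+1}$, and the fifth counts the pieces. In the last section we read off (B), and with it the Betti numbers. We also give a short proof of the exponential growth of the Euler characteristic at all slopes. Its constant is not the one obtained by glueing in \cite[Section 6.3]{wei}, which we do not reprove.

\section{Generalities}
\noindent We work over $\C$, and all representations have finite total dimension. Let $Q$ be a finite quiver without oriented cycles, $d\neq0$ a dimension vector and $|d|=\sum_qd_q$. Fix integers $\Theta_q$ and define the slope $\mu(d)=\sum_q\Theta_qd_q/|d|$. A non-zero representation is stable if all its non-zero proper subrepresentations have smaller slope. By Schur's lemma, a non-zero morphism between stable representations of equal slope is an isomorphism. In particular, a stable representation is indecomposable and has connected support.

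The stable points of the representation space $R_d(Q)$ form a principal bundle for the group $(\prod_qGl_{d_q})/\C^*$ over the smooth variety $M^s_d(Q)$, see \cite{kin,rei08}. Hence the tangent space of $M^s_d(Q)$ at $X$ is the cokernel of
\[
\delta_X:\bigoplus_q\mathrm{End}(X_q)\to R_d(Q),\qquad (a_q)\mapsto(a_{q'}X_\alpha-X_\alpha a_q)_{\alpha:q\to q'}.
\]
We use two general facts about complex varieties.
\begin{enumerate}
\item[(F1)] If a torus $T$ acts on a smooth variety $M$, then $M^T$ is smooth with tangent spaces $(T_xM)^T$, and $\chi(M)=\chi(M^T)$, see \cite{ive,bb}.
\item[(F2)] If every fibre of a morphism $Z\to M$ has Euler characteristic one, then $\chi(Z)=\chi(M)$, see \cite[Proposition 1]{mac}.
\end{enumerate}

Let $E$ be a vector space graded by a totally ordered set or, more generally, a space of formal sums of homogeneous vectors with well-ordered support. The \emph{initial term} $\ini(u)$ of $u\neq 0$ is its non-zero component of lowest degree, and $\ini(0)=0$. For a subspace $U$, let $\ini(U)$ be the span of the initial terms of its elements.

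\begin{lemma}\label{ini}
If $U$ is finite-dimensional, then $\dim\ini(U)=\dim U$.
\end{lemma}
\begin{proof}
Vectors whose initial terms have distinct degrees are linearly independent, so only finitely many degrees $g_1<\dots<g_r$ occur. The successive quotients of the filtration $U=U_{\geq g_1}\supset\dots\supset U_{\geq g_r}\supset0$ are the homogeneous components of $\ini(U)$.
\end{proof}

\section{Localization for arbitrary quivers}
\noindent Given a group $\Gamma$ with generators $x_\alpha$, $\alpha\in Q_1$, form the quiver with vertices $Q_0\times\Gamma$ and arrows
\[
(\alpha,g):(q,g)\to(q',gx_\alpha)\qquad(\alpha:q\to q',\ g\in\Gamma).
\]
We obtain $\hat Q$ if $\Gamma$ is free abelian on the $x_\alpha$, and $\tilde Q$ if it is free on them. The vertex $(q,g)$ gets the weight $\Theta_q$. The group acts by left translation, and it acts freely on non-zero dimension vectors because it is torsion-free. A dimension vector is \emph{compatible} with $d$ if its sum over $\{q\}\times\Gamma$ is $d_q$ for all $q$.

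Unions and sums over $\hat d$ or $\tilde d$ run over fixed representatives of the translation classes of compatible dimension vectors. Only the finitely many classes with connected support contribute.

\subsection{Fixed points and gradings}
\noindent Here $\Gamma$ is free abelian. We view it as the character group of $T=(\C^*)^{Q_1}$, which acts by $t\cdot X=(t_\alpha X_\alpha)_\alpha$. A representation $Y$ of $\hat Q$ is a representation of $Q$ with a $\Gamma$-grading for which each $Y_\alpha$ has degree $x_\alpha$. Forgetting the grading gives a representation $PY$ of $Q$.

\begin{lemma}\label{graded}
\begin{enumerate}
\item $Y$ is stable if and only if $PY$ is stable.
\item A stable representation of $Q$ is a fixed point if and only if it is of the form $PY$.
\item If $Y,Y'$ are stable and $PY\cong PY'$, then $Y'$ is isomorphic to a translate of $Y$.
\end{enumerate}
\end{lemma}
\begin{proof}
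1. Order $\Gamma$ lexicographically. For $u\in (PY)_q$ and $\alpha:q\to q'$, the vector $Y_\alpha(\ini u)$ is either zero or $\ini(Y_\alpha u)$. So if $U$ is a subrepresentation of $PY$, then $\ini(U)$ is one of $Y$, and by Lemma \ref{ini} it has the same total dimension and slope. Thus $PY$ is stable if $Y$ is. The converse is clear.

2. Let $\psi(t)$ be multiplication by $g(t)$ in degree $g$. This is an isomorphism $PY\to t\cdot PY$, so $PY$ is fixed. Conversely, let $X$ be fixed. Take for the $t_\alpha$ distinct primes, so that $g\mapsto g(t)$ embeds $\Gamma$ in $\C^*$. There are invertible operators $a_q$ with $a_{q'}X_\alpha=t_\alpha X_\alpha a_q$. Hence $X_\alpha$ maps the generalized $\lambda$-eigenspace of $a_q$ into the generalized $t_\alpha\lambda$-eigenspace of $a_{q'}$. Sorting the eigenvalues by cosets of $\Gamma$ splits $X$ into direct summands, so only one coset $\lambda\Gamma$ occurs. Give the generalized eigenspace of $\lambda g(t)$ the degree $g$.

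3. The homogeneous components of an isomorphism $PY\to PY'$ are morphisms. One of them is non-zero, and it is an isomorphism by Schur's lemma.
\end{proof}

\begin{theorem}\label{abelian}
The map $P$ is an isomorphism of varieties $\bigsqcup_{\hat d}M^s_{\hat d}(\hat Q)\to M^s_d(Q)^T$.
\end{theorem}
\begin{proof}
It is a morphism, being induced by the linear inclusions $R_{\hat d}(\hat Q)\subset R_d(Q)$, and it is bijective by Lemma \ref{graded}. Let $X=PY$. The action of $t$ on the moduli space lifts to the linear map $\xi\mapsto(t_\alpha\psi(t)^{-1}\xi_\alpha\psi(t))_\alpha$ of $R_d(Q)$, which fixes $X$. The map $\delta_X$ is equivariant if $t$ acts on its domain by $a\mapsto\psi(t)^{-1}a\psi(t)$, and its restriction to invariants is $\delta_Y$. Therefore $\operatorname{coker}\delta_Y=(\operatorname{coker}\delta_X)^T$. By (F1), $P$ is a bijective morphism of smooth varieties with bijective differentials, hence an isomorphism.
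\end{proof}

\begin{remark}
The eigenspace argument is the one Simpson uses for Higgs bundles \cite[Lemma 4.1]{sim}. Splitting morphisms into homogeneous parts is standard in covering theory \cite{gab}. The tangent space computation is the weight zero case of \cite[Theorem 6.1]{bof}.
\end{remark}

\subsection{Passage to the universal covering quiver}
\noindent A morphism of quivers is an \emph{immersion} \cite{sta} if distinct arrows with a common head or a common tail have distinct images. The projections of $\hat Q$ and $\tilde Q$ to $Q$ are examples. Walks, cycles and trees refer to the underlying graph, and a walk is reduced if it never backtracks.
\begin{enumerate}
\item[(I1)] An immersion of a connected quiver into a forest is an isomorphism onto a full subquiver. Indeed, immersions preserve reduced walks, a non-trivial reduced walk in a forest is not closed, and connected subquivers of a forest are full.
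\item[(I2)] An immersion of a tree into $Q$ lifts to immersions into $\hat Q$ and $\tilde Q$, uniquely up to translation. Indeed, the lift of one vertex is arbitrary and determines the rest.
\end{enumerate}
The quiver $\tilde Q$ is a forest, since a reduced walk multiplies the second coordinate by a reduced word.

\begin{definition}
A \emph{tree datum} consists of a finite tree $\cQ$, an immersion $p:\cQ\to Q$ and an everywhere positive dimension vector $c$ of $\cQ$ with $p_*c=d$. Here $p_*$ is summation over the fibres.
\end{definition}
By (I1) and (I2), isomorphism classes of tree data correspond bijectively to the classes $\tilde d$ with connected support, and $M^s_c(\cQ)=M^s_{\tilde d}(\tilde Q)$.

We now localize repeatedly, letting the torus of its own quiver act on each component. Denote the result of $n$ steps by $M^s_d(Q)^{T,n}$. Arrows outside the support act trivially, so we may discard them at each step. We may assume that the support $Q^0$ of $d^0=d$ is connected, since otherwise all spaces in (A) are empty. By Theorem \ref{abelian}, $M^s_d(Q)^{T,n}$ is the disjoint union of the spaces $M^s_{d^n}(Q^n)$ over all \emph{chains}
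\[
(Q^n,d^n)\to\dots\to(Q^1,d^1)\to(Q^0,d^0).
\]
In a chain, $d^{k+1}$ is one of the chosen representatives on $\widehat{Q^k}$ compatible with $d^k$, and its support $Q^{k+1}$ is connected.

\begin{lemma}\label{chains}
For $n\geq|d|$, taking the term $(Q^n,d^n)$ is a bijection from chains to isomorphism classes of tree data.
\end{lemma}
\begin{proof}
Each map $Q^{k+1}\to Q^k$ is surjective on vertices, and each $Q^k$ has between $1$ and $|d|$ vertices. So for some $k<n$ this map is bijective on vertices and, being an immersion, injective on arrows. A cycle in $Q^{k+1}$ would then give a relation $x_{\alpha_1}^{\pm1}\cdots x_{\alpha_l}^{\pm1}=1$ with distinct arrows $\alpha_i$ of $Q^k$, which is impossible. Thus $Q^{k+1}$ is a tree, and by (I1) so is $Q^n$.

Conversely, take a tree datum and put $p_0=p$. Given an immersion $p_k:\cQ\to Q^k$ with $(p_k)_*c=d^k$, there is by (I2) exactly one lift $p_{k+1}$ to $\widehat{Q^k}$ for which $d^{k+1}:=(p_{k+1})_*c$ is a chosen representative. This defines a chain. The map $p_n$ is surjective on vertices and $Q^n$ is a tree, so $p_n$ is an isomorphism by (I1). If the datum came from a chain, the projections $Q^n\to Q^k$ are such lifts, and we recover that chain.
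\end{proof}

Together with (F1), the lemma completes the proof of (A).

\begin{theorem}\label{universal}
For all $n\geq|d|$ we have $M^s_d(Q)^{T,n}\cong\bigsqcup_{\tilde d}M^s_{\tilde d}(\tilde Q)$. Moreover,
\[
\chi(M^s_d(Q))=\sum_{\hat d}\chi(M^s_{\hat d}(\hat Q))=\sum_{\tilde d}\chi(M^s_{\tilde d}(\tilde Q)).
\]
\end{theorem}

\section{A decomposition of Kronecker moduli spaces}\label{kronecker}
\subsection{Stable subspaces}
\noindent Let $K(m)$, $m\geq2$, be the quiver with $m$ arrows from one vertex to another. Put $\Theta=(1,0)$ and $M^m_{d,e}=M^s_{(d,e)}(K(m))$. In this section $e=d+1$.

A non-zero proper subrepresentation of dimension $(a,b)$ has smaller slope if and only if $a(d+1)<bd$. For $a\leq d$, $b\leq d+1$ and $(a,b)\neq(d,d+1)$, this is equivalent to $a<b$. In particular, the map $(X_1,\dots,X_m):V\to W^m$ of a stable representation is injective. So the points of $M^m_{d,d+1}$ are the isomorphism classes of pairs $(W,V\subset W^m)$ with $\dim W=d+1$, $\dim V=d$ and
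\begin{equation}\label{stable}
\dim(V\cap U^m)<\dim U\quad\text{for all subspaces }0\neq U\subset W.
\end{equation}
We call such a subspace $V$ stable.

\subsection{Series over the free group}
\noindent Let $F$ be the free group on $x_1,\dots,x_m$. We need the following classical result, see \cite[Theorems 6.31 and 14.21]{lam}.

\begin{theorem}[Malcev, Neumann]
The group $F$ has a total order invariant under left and right multiplication. The formal series $\sum_{g\in F}c_gg$ with complex coefficients and well-ordered support form a skew field $D$.
\end{theorem}
We fix such an order. Its invariance gives $\ini(uu')=\ini(u)\ini(u')$ in $D$.

Let $\Phi$ be the graph on two copies of $F$ in which an edge $(s,k)$ joins $s$ in the first copy to $sx_k$ in the second, for $1\leq k\leq m$. It is $m$-regular. It is a forest, since a cycle would give a non-empty reduced word equal to $1$.

For a finite non-empty set $S\subset F$ put $S^+=\bigcup_kSx_k$. Let $\Phi_S$ be the subgraph with vertices $S\sqcup S^+$ and the $m|S|$ edges $(s,k)$, $s\in S$. As a forest, it has $\kappa(S)=|S|+|S^+|-m|S|\geq1$ components. We call $S$ \emph{connected} if $\kappa(S)=1$. Left translation preserves this property.

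Let $W_S\subset D$ be the span of $S$. The edges of $\Phi_S$ form a basis of $W_S^m$, where $(s,k)$ stands for $s$ in the $k$-th summand. We give $(s,k)$ the degree $sx_k$ and put
\[
V_S=\Big\{v\in W_S^m\ \Big|\ \sum_kv_kx_k=0\Big\}.
\]
This graded subspace consists of the vectors whose coordinates sum to zero in each degree $t\in S^+$. Hence
\begin{equation}\label{forest}
\dim V_S=m|S|-|S^+|=|S|-\kappa(S).
\end{equation}

\begin{definition}
A \emph{solution} of a subspace $V\subset W^m$ is a $\C$-linear map $f:W\to D$ such that
\[
f(v_1)x_1+\dots+f(v_m)x_m=0\quad\text{for all }v\in V.
\]
A linear map $f:W_S\to D$ is \emph{normalized} if $\ini f(s)=s$ for all $s\in S$. Then $\ini f(w)=\ini w$ for all $w\in W_S$.
\end{definition}

If $\dim W=d+1$ and $\dim V=d$, the solutions form the kernel of a map of left vector spaces $D^{d+1}\to D^d$. \emph{So a non-zero solution exists.}

We will use the following observation twice. Let $f$ be a solution of some $V\subset W_S^m$ with $f(s)=c_ss+(\text{terms of degree}>s)$ for all $s$, where $c_s\in\C$ may vanish. Let $v\in V$ have initial term $\sum a_{s,k}(s,k)$, of degree $t$. The coefficient of $t$ in $\sum_kf(v_k)x_k=0$ then gives
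\begin{equation}\label{lowest}
\sum a_{s,k}c_s=0.
\end{equation}

\subsection{The shape of a stable subspace}

\begin{lemma}\label{key}
Let $f\neq0$ be a solution of a stable subspace $V\subset W^m$, and define $S\subset F$ by $\ini(f(W))=W_S$.
\begin{enumerate}
\item The map $f$ is injective, and $S$ is connected with $d+1$ elements.
\item We can identify $W$ with $W_S$ so that $\ini(V)=V_S$.
\item Every solution of $V$ has the form $uf$ with $u\in D$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $U=\ker f$. For each $s\in S$ choose a vector of $W/U$ whose image has initial term $s$. By Lemma \ref{ini} these vectors form a basis. They identify $W/U$ with $W_S$, and $f$ becomes a normalized solution of the image $\bar V\subset W_S^m$ of $V$. By \eqref{lowest} we have $\ini(\bar V)\subset V_S$. With \eqref{forest} we get
\[
d-\dim(V\cap U^m)=\dim\bar V\leq\dim V_S=d+1-\dim U-\kappa(S).
\]
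Thus $\dim(V\cap U^m)\geq\dim U+\kappa(S)-1$. Stability forces $U=0$, and then $\kappa(S)=1$. Now $\ini(V)\subset V_S$ are both of dimension $d$, so they are equal.

For the last claim, let $f'$ be a solution and $0\neq w\in W$. The solution $f'-f'(w)f(w)^{-1}f$ vanishes at $w$, so it is zero by the first claim.
\end{proof}

A \emph{shape} is a connected subset of $F$ with $d+1$ elements and smallest element $1$. For a shape $S$ put
\[
Z_S=\{V\subset W_S^m\mid\ini(V)=V_S\}.
\]
This is an affine space. To see this, choose one edge of $\Phi_S$ at each $t\in S^+$. These edges span a graded complement $C$ of $V_S$. Any $V\in Z_S$ has dimension $d$ and meets $C$ trivially, so it is the graph of a linear map $\lambda:V_S\to C$. For homogeneous $v\in V_S$, the initial term of $v+\lambda v$ lies in $V_S$ exactly when all terms of $\lambda v$ have higher degree than $v$, and it then equals $v$. So $Z_S$ is the space of those $\lambda$ that strictly raise degrees.

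\begin{lemma}\label{converse}
Every $V\in Z_S$ is stable and has a normalized solution.
\end{lemma}
\begin{proof}
Let $0\neq U\subset W_S$. Then $\ini(U)=W_{S'}$ for a subset $S'\subset S$ with $\dim U$ elements. Since right multiplication by $x_k$ preserves the order, $\ini(U^m)=W_{S'}^m$. Hence
\[
\ini(V\cap U^m)\subset V_S\cap W_{S'}^m=V_{S'},
\]
and \eqref{stable} follows from \eqref{forest}.

Take a non-zero solution $f$. It is injective by Lemma \ref{key}. Let $g$ be the smallest of the degrees of the terms $\ini(f(s)s^{-1})$, $s\in S$. After replacing $f$ by $g^{-1}f$ we have $f(s)=c_ss+(\text{terms of degree}>s)$ for all $s$, and some $c_s$ is non-zero. If two distinct edges $(s,k)$ and $(s',l)$ meet in $S^+$, their difference is a homogeneous element of $V_S$, hence the initial term of an element of $V$. So $c_s=c_{s'}$ by \eqref{lowest}. Since $S$ is connected, all $c_s$ are equal. Divide $f$ by their common value.
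\end{proof}

Let $H_S$ be the group of automorphisms $h$ of $W_S$ with $\ini h(s)=s$ for all $s\in S$. It is a unitriangular group, so as a variety it is an affine space of dimension $\binom{d+1}2$. It does not change initial terms in $W_S^m$, and therefore it acts on $Z_S$.

\begin{theorem}\label{cells}
The natural morphism $\pi:\bigsqcup_SZ_S\to M^m_{d,d+1}$, where $S$ runs over all shapes, is surjective. Each fibre is a free orbit of one of the groups $H_S$.
\end{theorem}
\begin{proof}
The representation $\mathrm{id}+\lambda:V_S\to W_S^m$ is stable by Lemma \ref{converse} and depends algebraically on $\lambda$, so $\pi$ is a morphism. Given a stable $V$, multiply a non-zero solution on the left by an element of $F$ so that the set $S$ of Lemma \ref{key} has minimum $1$. That lemma then places $V$ in $Z_S$. Thus $\pi$ is surjective.

Let $V\in Z_S$ and $V'\in Z_{S'}$ have normalized solutions $f$ and $f'$, and let $h:W_S\to W_{S'}$ be an isomorphism carrying $V$ to $V'$. By Lemma \ref{key} we have $f'\circ h=uf$ with $0\neq u\in D$. Write $\ini(u)=cg$ with $c\in\C^*$ and $g\in F$. Taking initial terms gives $\ini h(s)=cgs$ for all $s\in S$. Hence $S'=gS$, and comparing minima gives $g=1$. So $S'=S$ and $c^{-1}h\in H_S$, which shows that the fibres are the orbits.

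Finally, if $h\in H_S$ fixes $V$, then $h-1$ is a nilpotent endomorphism of a stable representation. It vanishes by Schur's lemma.
\end{proof}

\begin{remark}
Attracting sets of $\C^*$-actions on quiver moduli are described as quotients of affine spaces by unipotent groups in \cite{kw,bof}. Theorem \ref{cells} is an analogue with $F$ in place of $\mathbb{Z}$. There is no torus to provide limit points, and the solution $f$ takes over that role. The study of linear matrices over skew fields goes back to Cohn \cite{coh}. Bounding the dimension of a space of products by its initial terms is a familiar device in additive combinatorics, see for instance \cite{bcz}.
\end{remark}

\section{Counting trees}
\noindent Put $p=(m-1)^2$ and $r=m(m-1)$. The graphs $\Phi_S$ are the trees that Weist enumerates in \cite[Section 6.2]{wei}, and the following count is a variant of his.

\begin{lemma}\label{count}
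The number of shapes is $\dfrac1{d+1}\cdot\dfrac r{pd+r}\dbinom{pd+r}d$.
\end{lemma}
\begin{proof}
The map $(S,s)\mapsto s^{-1}S$ is a bijection from shapes with a marked element to connected sets of size $d+1$ containing $1$. Root the component of $\Phi$ containing the vertex $1$ of the first copy at that vertex. For any other vertex of the first copy in this component, call the vertex two steps closer to the root its parent. The root has $r$ children, and every other such vertex has $p$. A set containing $1$ is connected if and only if it lies in this component and is closed under taking parents.

The finite, possibly empty, parent-closed subsets of the infinite $p$-ary tree have the generating function $y=1+zy^p$. So the number of connected sets of size $d+1$ containing $1$ is the Fuss--Catalan number
\[
[z^d]\,y^r=\frac r{pd+r}\binom{pd+r}d,
\]
see \cite[Sections 5.4 and 7.5]{gkp}.
\end{proof}

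\section{Applications}
\subsection{The dimension vector $(d,d+1)$}

\begin{theorem}
Formula \textup{(B)} holds for all $m\geq2$ and $d\geq0$. For $m\geq3$ we have
\[
\lim_{d\to\infty}\frac{\ln\chi(M^m_{d,d+1})}d=(m-1)^2\ln\big((m-1)^2\big)-(m^2-2m)\ln(m^2-2m).
\]
\end{theorem}
\begin{proof}
The spaces $Z_S$ and, by Theorem \ref{cells}, the fibres of $\pi$ are affine spaces. By (F2), $\chi(M^m_{d,d+1})$ is therefore the number of shapes. Cancelling $m-1$ in Lemma \ref{count} gives (B). By Stirling's formula, the logarithm of this number is $d\,(p\ln p-(p-1)\ln(p-1))+O(\ln d)$.
\end{proof}

\begin{remark}
The argument also gives the Betti numbers. If $n_t$ is the valency of $t\in S^+$ in $\Phi_S$, then $Z_S$ has dimension $N(S)=\sum_{t<t'}(n_t-1)$, summed over pairs in $S^+$. The linear algebra of Section \ref{kronecker} works over any field. So the number of isomorphism classes of stable representations over $\mathbb{F}_q$ is
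\[
\sum_Sq^{N(S)-\binom{d+1}2}.
\]
For coprime dimension vectors this number equals $\sum_i\dim H^{2i}(M^m_{d,d+1})\,q^i$ by \cite[Section 6]{rei03}. For $m=3$ and $d=2$ the thirteen shapes give the coefficients $1,1,3,3,3,1,1$, in agreement with \cite{acmr}.
\end{remark}

\subsection{Exponential growth}
\noindent For this supplement we use two more known facts. First, $M^m_{d,e}\cong M^m_{e,d}$, and $M^m_{d,e}\cong M^m_{d,md-e}$ for $0<e<md$, see \cite{dre}. Second, if no smaller non-zero dimension vector has the same slope, a moduli space of a quiver without oriented cycles has no odd cohomology \cite{rei03}. Its Euler characteristic is then positive unless it is empty. Trees of the kind used below appear in \cite{wei2}, see also \cite{rin}.

\begin{theorem}
Let $m\geq3$, and let $d,e$ be coprime with $\Delta=mde-d^2-e^2>0$. Then
\[
\chi(M^m_{d,e})\geq(m-1)^{4\sqrt\Delta/m-3}.
\]
In particular, the Euler characteristic grows at least exponentially in $d$ when $e/d$ tends to a number $\rho$ with $\rho(m-\rho)>1$.
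\end{theorem}
\begin{proof}
The two isomorphisms preserve $\Delta$ and coprimality. Minimizing $d+e$, we may assume $d\leq e\leq md/2$. Since $\Delta\leq m^2d^2/4$, it suffices to prove $\chi(M^m_{d,e})\geq(m-1)^{2d-3}$. For $d=1$ the moduli space is a Grassmannian, so let $2\leq d<e$.

Divide $[0,de]$ into $d$ intervals of length $e$, the sources, and also into $e$ intervals of length $d$, the sinks. Draw an arrow whenever a source overlaps a sink. The two divisions share no interior division point. So we obtain a tree $\cQ$ consisting of a path with $2d-2$ edges through all sources, with the remaining sinks attached as leaves. All valencies are at most $m$, because $e\leq(m-1)d$.

A set of $a$ sources with $0<a<d$ is strictly covered by its $b$ neighbours, so $ae<bd$. Hence the representation of $\cQ$ with all spaces $\C$ and all maps the identity is stable.

An immersion $\cQ\to K(m)$ is a colouring of the edges with $m$ colours in which adjacent edges differ. The path has $m(m-1)^{2d-3}$ such colourings, and each extends to $\cQ$. Isomorphic tree data have the same colouring of the path up to reversal. So the sum over $\tilde d$ in Theorem \ref{universal} has at least $\frac m2(m-1)^{2d-3}$ positive terms, and it has no negative ones.
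\end{proof}

\subsection{An open question}
\noindent Lemma \ref{key} uses the condition $e-d=1$ to obtain a solution that is unique up to a scalar in $D$. For general $e>d$ the solutions form a space of dimension at least $e-d$. Can one extract from this space a decomposition of $M^m_{d,e}$, for all coprime $d$ and $e$, whose pieces correspond to the terms in Theorem \ref{universal}?

\end{document}
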